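\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathbb{H}^{\fm}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Regularity at infinity by a single deformation]{Regularity at infinity of area-minimizing currents in hyperbolic space by a single deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

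\begin{abstract}
We give a short proof of the theorem of Jiang and Xie on the $C^{1,\alpha}$ regularity at infinity of area-minimizing currents of any codimension in hyperbolic space, in both its global and its local form. The existing proofs bound the local mass by slicing, combined with either a growth estimate or a volume doubling theorem. We instead compare the current with its image under one explicit smooth map. This gives at once the almost sharp mass bound required by Allard's interior theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\geq2$, $k\geq1$ and $\fm=n+k$. We realize hyperbolic space as
\[
\Hm=\{x=(x',t)\in\R^{\fm-1}\times\R_+\}
\]
with the metric $t^{-2}|dx|^2$, and identify $\R^{\fm-1}$ with the hyperplane $\{t=0\}$. Anderson \cite{And} constructed area-minimizing $n$-currents in $\Hm$ with a prescribed asymptotic boundary $\Gamma\subseteq\R^{\fm-1}$. Their regularity near $\Gamma$ was proved by Hardt and Lin \cite{HL} for $k=1$. Lin \cite{Lin} treated flat chains modulo $2$ in all codimensions, and raised the corresponding question for currents with integer coefficients. Jiang and Xie \cite{JX1} answered it in the following setting.

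\begin{assumption}\label{assmp}
$\Gamma$ is a closed $(n-1)$-dimensional $C^1$ submanifold of $\R^{\fm-1}$, and $T$ is an area-minimizing locally rectifiable $n$-current in $\Hm$ asymptotic to $\Gamma$. The last condition means that $\partial T=0$ in $\Hm$ and that the Euclidean closure of $\supp T$ meets $\{t=0\}$ in $\Gamma$.
\end{assumption}

The purpose of this paper is to give a simpler proof of their main result, \cite[Theorem 1.2]{JX1}.

\begin{theorem}[Global Regularity]\label{thm-global}
Let Assumption \ref{assmp} hold, with $\Gamma$ oriented and of class $C^{1,\alpha}$, $0<\alpha\leq1$. Suppose that $T$ is a normal current in the Euclidean metric and that $\partial T=[\Gamma]$ in $\R^\fm$. Then, for a constant $\rho_\Gamma>0$ independent of $T$, the current $T\res\{t<\rho_\Gamma\}$ is an analytic $n$-dimensional submanifold $\Sigma$ with multiplicity one, and $\Sigma\cup\Gamma$ is a $C^{1,\alpha}$ submanifold of $\R^\fm$ with boundary $\Gamma$. Its tangent planes along $\Gamma$ are orthogonal to $\{t=0\}$.
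\end{theorem}

That $T$ is asymptotic to $\Gamma$ belongs to the setting of \cite[Section 2]{JX1} and is used in the proof there, although the statement of \cite[Theorem 1.2]{JX1} does not repeat it. We show in Section \ref{sec-example} that the theorem is false without it.

To state the local result, fix $Q\in\Gamma$. After a rigid motion preserving $t$, we may write $x'=(\xi,y)\in\R^{n-1}\times\R^k$ with $Q=0$ and $T_Q\Gamma=\{y=0,\ t=0\}$. We call these coordinates \emph{adapted to $Q$}. Put $z=(\xi,t)\in\R^n$, $x=(z,y)$ and $\Pi(z,y)=z$, and set
\begin{gather*}
B_r^+=\{|\xi|<r,\ 0<t<r\}\subseteq\R^n,\qquad Z_r=B_r^+\times\{|y|<r\},\\
G_r=\{|x'|<r,\ 0<t<r\}\subseteq Z_r.
\end{gather*}

\begin{theorem}[Local Regularity]\label{thm-local}
There is $\rho=\rho_\Gamma>0$, depending only on $\fm$ and $\Gamma$, with the following property. Let Assumption \ref{assmp} hold and let $Q\in\Gamma$. Suppose that, for one $r\in(0,\rho]$,
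\begin{equation}\label{eq-proj}
\Pi_\#(T\res G_r)=\pm[B_r^+]\quad\text{in a neighborhood of the origin.}
\end{equation}
Then $T\res Z_\rho$ is the graph, with multiplicity one, of an analytic map $\bu:B_\rho^+\to\R^k$. Moreover:
\begin{enumerate}
\item $\bu\in C^1(\overline{B_\rho^+})$, the graph of $\bu(\cdot,0)$ is $\Gamma\cap\overline{Z_\rho}$, and $\bu_t(\cdot,0)=0$;
\item if $\Gamma$ is $C^{1,\alpha}$ near a point $P\in\Gamma\cap\overline{Z_\rho}$, where $0<\alpha\leq1$, then $\bu$ is $C^{1,\alpha}$ up to the boundary near $\Pi(P)$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.4]{JX1}, where the local mass of $T$ is also assumed to grow at most doubly exponentially. That assumption was first removed by Jiang and Xie in a second paper \cite{JX2}. We do not revisit the higher order expansions of \cite{JX1}, which take the $C^{1,\alpha}$ graph as their starting point.

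The difficulty in both theorems is a mass bound. Near $\Gamma$ the rescaled current lies in a thin slab and projects with multiplicity one, but it could have many sheets that cancel under projection. In \cite{JX1}, the slices of $T$ are filled in and the resulting differential inequality is integrated. This bounds the mass in one ball by a constant plus a small multiple of the mass in a larger ball, and the latter is controlled by a growth estimate. In \cite{JX2}, it is instead absorbed by means of a hyperbolic version of the volume doubling theorem of Colding and Minicozzi \cite{CM}. Either way, a further squashing argument from \cite{Lin} is needed before an interior regularity theorem applies.

We replace all of these steps by one comparison. Flattening the slab over a disk normally costs area over the surrounding annulus, in proportion to the unknown mass there. We avoid this cost by pushing outward, at the same time, along the gradient of a function that is strictly subharmonic on the annulus. The resulting map does not increase the area of any $n$-plane over the annulus. It expands only over the disk, where all sheets have already collapsed to one. Thus the unknown mass cancels from the comparison, and what remains is exactly the mass hypothesis of Allard's theorem.

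The map is the new ingredient, and it combines earlier ideas. Squashing is used in \cite{Lin,JX1,JX2}. Adding a multiple of $|y|^2$ to a radial function of $z$, and cutting off along the level sets of the sum, is the device of Colding and Minicozzi \cite[Section 1]{CM}, who use it in the first variation formula. Area-nonincreasing maps are familiar from the work of Lawlor \cite{Law}. The height estimate and the passage from interior to boundary estimates follow the scheme of \cite{HL}, and we prove both in full. No result of \cite{CM,HL,JX1,JX2,Lin} is used.

Section \ref{sec-pre} contains the height estimate. In Section \ref{sec-mass} we construct the map and derive the mass bound. Theorems \ref{thm-global} and \ref{thm-local} are proved in Section \ref{sec-reg}. Section \ref{sec-example} is independent of these proofs.

\section{Preliminaries}\label{sec-pre}

Currents have integer multiplicity, and we follow the terminology of \cite{Fed,Sim}. Balls, distances and the measure $\|T\|$ are Euclidean unless we say otherwise. The hyperbolic mass is $M_{\Hm}(T)=\int t^{-n}\,d\|T\|$. The current $T$ is area-minimizing if $M_{\Hm}(T\res U)\leq M_{\Hm}(T')$ whenever $U\Subset\Hm$ is a domain and $T'$ is a rectifiable current with $\partial T'=\partial(T\res U)$. In particular, we may take $T'=F_\#(T\res U)$ for any locally Lipschitz map $F:\Hm\to\Hm$ that is the identity near $\supp T\cap\partial U$.

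In the next two lemmas Assumption \ref{assmp} is in force. The first is the convex hull property of \cite{And}.

\begin{lemma}\label{lem-hull}
If $x\in\supp T$ and $a\in\R^{\fm-1}$, then $|x-a|\geq\dist(a,\Gamma)$.
\end{lemma}

\begin{proof}
Let $0<s<\dist(a,\Gamma)$. The set $\supp T\cap\overline{B_s(a)}$ is compact in $\Hm$, so it lies in a domain $U\Subset\Hm$. Let $F$ be the identity outside $B_s(a)$, and let it be the hyperbolic nearest point projection onto the totally geodesic hemisphere $\partial B_s(a)\cap\Hm$ inside. At an inner point at hyperbolic distance $\tau>0$ from the hemisphere, $F$ multiplies hyperbolic $n$-area by at most $\cosh^{-n}\tau<1$. Minimality therefore gives $\|T\|(B_s(a))=0$.
\end{proof}

\begin{lemma}[Height Estimate]\label{lem-height}
Let $x=(x',t)\in\supp T$, let $q\in\Gamma$ be a point nearest to $x'$, and put $d=|x'-q|$. Then $d\leq t$. If $0\leq\alpha\leq1$, $K>0$, and
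\begin{equation}\label{eq-flat}
\dist(p-q,T_q\Gamma)\leq K|p-q|^{1+\alpha}\quad\text{for all }p\in\Gamma\text{ with }|p-q|\leq t^{1-\alpha}/K,
\end{equation}
then $d\leq3Kt^{1+\alpha}$.
\end{lemma}

\begin{proof}
Lemma \ref{lem-hull} with $a=x'$ gives $d\leq t$. Assume $d>0$, and write $x'=q+d\nu$ with $\nu$ a unit normal to $\Gamma$ at $q$. Put $s=t^{1-\alpha}/(2K)$ and $a=q+s\nu$. Let $p\in\Gamma$ be nearest to $a$. Then $|p-a|\leq s$, so $l=|p-q|\leq2s$ and \eqref{eq-flat} applies. By Lemma \ref{lem-hull},
\[
(s-d)^2+t^2\geq|p-a|^2=s^2-2s\,\nu\cdot(p-q)+l^2\geq s^2-t^{1-\alpha}l^{1+\alpha}+l^2\geq s^2-t^2,
\]
where we used $t^{1-\alpha}l^{1+\alpha}\leq t^2+l^2$. Hence $2sd\leq d^2+2t^2\leq3t^2$, as claimed.
\end{proof}

We use Allard's interior theorem \cite{All} in the following form; see \cite[Theorem 24.2]{Sim} with $p=2n$. Here $\omega_n$ is the volume of the unit ball of $\R^n$.

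\begin{theorem}[Allard]\label{thm-allard}
There are $\delta,\gamma\in(0,1)$ and $C$, depending only on $\fm$ and $n$, such that the following holds. Let $V$ be an integral $n$-varifold in $B_1\subseteq\R^\fm$ with generalized mean curvature $H$, and suppose that
\[
0\in\supp V,\qquad |H|\leq\delta,\qquad\|V\|(B_1)\leq(1+\delta)\omega_n.
\]
Then there are an $n$-dimensional subspace $L$ and a map $v:L\cap B_\gamma\to L^\perp$ with $v(0)=0$, $|Dv|\leq\frac1{10}$ and $[Dv]_{C^{1/2}}\leq C$, whose graph coincides with $\supp V$ in $B_\gamma$.
\end{theorem}

\section{The Deformation and the Mass Bound}\label{sec-mass}

In this section $x=(z,y)\in\R^n\times\R^k$, $D_r\subseteq\R^n$ is the open disk of radius $r$ about the origin, and $\cC_r=D_r\times\R^k$. We write $J_LF$ for the Jacobian of a map $F$ along an $n$-plane $L$. In Lemma \ref{lem-map} and Theorem \ref{thm-mass}, the constants $C$ depend only on $n$.

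\begin{lemma}[Deformation]\label{lem-map}
There is $\kappa_0=\kappa_0(n)>0$ such that, for each $\kappa\in(0,\kappa_0]$, there is a smooth map $F:\R^\fm\to\R^\fm$ with $|\Pi F(x)-z|\leq\frac14$ and the following properties.
\begin{enumerate}
\item If $|z|\leq1$, then $F(x)=(h(z),0)$, where $|Dh-I|\leq C\kappa$.
\item If $|z|\geq\frac32$ and $|y|\leq\kappa$, then $F$ is the identity near $x$.
\item If $|z|\geq1$ and $|y|\leq\kappa$, then $J_LF(x)\leq e^{-|\Pi F(x)-z|}$ for every $n$-plane $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth nondecreasing function $\chi$ that equals $0$ on $(-\infty,e^{-2n}]$ and $1$ on $[e^{-n},\infty)$. Set
\[
f(z)=e^{-n|z|^2},\qquad\Phi(x)=f(z)+\frac{|y|^2}{2\kappa},\qquad\eta=\chi(\Phi),
\]
and define
\begin{equation}\label{eq-F}
F(x)=x-\kappa\eta\nabla\Phi=\bigl(z-\kappa\eta\nabla f(z),\,(1-\eta)y\bigr).
\end{equation}
We take $\kappa$ small throughout. Then $|\Pi F(x)-z|=\kappa\eta|\nabla f|\leq\frac14$. For $|z|\leq1$ we have $\eta=1$, which gives (1) with $h=z-\kappa\nabla f$. For $|z|\geq\frac32$ and $|y|\leq\kappa$ we have $\Phi\leq e^{-9n/4}+\kappa/2<e^{-2n}$, which gives (2).

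It remains to prove (3) for $1\leq|z|\leq\frac32$. There
\begin{equation}\label{eq-sub}
\Delta f=2n^2(2|z|^2-1)f\geq n|\nabla f|\geq c(n)>0.
\end{equation}
For a unit vector $e=(e',e'')\in\R^n\times\R^k$, we have $DF\,e=e-a-b$ with
\[
a=\eta\,(\kappa D^2f\,e',\ e''),\qquad b=\kappa\chi'(\Phi)(\nabla\Phi\cdot e)\nabla\Phi.
\]
Since $\chi'\geq0$, we have $b\cdot e\geq0$. Since $|y|\leq\kappa$, we have $|\nabla\Phi|\leq C$, and so
\[
|b|^2=\kappa\chi'(\Phi)|\nabla\Phi|^2\,(b\cdot e)\leq\tfrac23\,b\cdot e.
\]
Using $|a+b|^2\leq\frac32|a|^2+3|b|^2$ and $\eta^2\leq\eta$, we obtain
\begin{equation}\label{eq-vector}
|DF\,e|^2\leq1-2a\cdot e+\tfrac32|a|^2
\leq1-\eta\Bigl(2\kappa D^2f(e',e')+\tfrac12|e''|^2-C\kappa^2\Bigr).
\end{equation}

Let $e_1,\dots,e_n$ be an orthonormal basis of $L$, and put $\tau=\sum_i|e_i''|^2$ and $A=\sum_ie_i'\otimes e_i'$. The $n\times n$ matrix $I-A$ is nonnegative by Bessel's inequality, and its trace is $\tau$. Hence
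\[
\sum_iD^2f(e_i',e_i')=\Delta f-\tr\bigl((I-A)D^2f\bigr)\geq\Delta f-C\tau.
\]
Summing \eqref{eq-vector} over the basis and using \eqref{eq-sub}, we get
\[
\sum_i|DF\,e_i|^2\leq n-\eta\Bigl(2\kappa\Delta f+(\tfrac12-C\kappa)\tau-C\kappa^2\Bigr)\leq n-\kappa\eta\Delta f.
\]
By Hadamard's inequality, the inequality of arithmetic and geometric means, and \eqref{eq-sub} with $n\geq2$,
\[
J_LF\leq\Bigl(1-\frac{\kappa\eta\Delta f}{n}\Bigr)^{n/2}\leq e^{-\kappa\eta\Delta f/2}\leq e^{-\kappa\eta|\nabla f|}=e^{-|\Pi F(x)-z|}.\qedhere
\]
\end{proof}

Given a smooth positive function $w$ on $D_2$, put $M_w(S)=\int w(z)\,d\|S\|$. Let $S$ be a locally rectifiable $n$-current without boundary in $\cC_2$, whose support is bounded. We call $S$ \emph{$w$-minimizing} if, for every $s<2$, the current $S\res\cC_s$ minimizes $M_w$ among rectifiable currents in $\cC_2$ with the same boundary.

\begin{theorem}[Mass Bound]\label{thm-mass}
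Let $0<\kappa\leq\kappa_0$ and $|\nabla\log w|\leq1$. If $S$ is $w$-minimizing and
\begin{equation}\label{eq-slab}
\supp S\subseteq\{|y|\leq\kappa\},\qquad\Pi_\#S=N[D_2]
\end{equation}
for an integer $N$, then
\[
M_w(S\res\cC_1)\leq(1+C\kappa)\,|N|\,\omega_n\sup_{D_2}w.
\]
\end{theorem}

\begin{proof}
Put $S_1=S\res\cC_1$ and $S_2=S\res(\cC_{7/4}\setminus\cC_1)$, and let $F$ be the map of Lemma \ref{lem-map}. The current $F_\#(S_1+S_2)$ is supported in $\cC_2$, and by (2) it has the same boundary as $S_1+S_2$. Thus
\[
M_w(S_1)+M_w(S_2)\leq M_w(F_\#S_1)+M_w(F_\#S_2).
\]
By (3) and $|\nabla\log w|\leq1$, we have $w(\Pi F(x))\,J_LF(x)\leq w(z)$ on $\supp S_2$. The area formula gives $M_w(F_\#S_2)\leq M_w(S_2)<\infty$, so these terms cancel:
\[
M_w(S_1)\leq M_w(F_\#S_1).
\]
By (1), $F_\#S_1=h_\#\Pi_\#S_1=N\,h_\#[D_1]$, and $|\det Dh|\leq1+C\kappa$.
\end{proof}

\begin{remark}
For $w\equiv1$, Theorem \ref{thm-mass} also answers Lin's interior mass bound problem \cite[Section 3, Problem 1]{Lin}. This was first solved in \cite[Theorem 1.2]{JX2}, with the bound $C(n)|N|$.
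\end{remark}

\begin{corollary}\label{cor-graph}
There are $\kappa\in(0,\frac1{20})$ and $C$, depending only on $\fm$ and $n$, with the following property. Let $w=(1+\kappa z^n)^{-n}$, where $z^n$ is the last coordinate of $z$. Let $S$ be $w$-minimizing, with $0\in\supp S$, and let \eqref{eq-slab} hold with $N=\pm1$. Then $\supp S\cap\cC_{\gamma/4}$ is the graph of a map $\bu:D_{\gamma/4}\to\R^k$ with $|D\bu|\leq1$ and $[D\bu]_{C^{1/2}}\leq C$.
\end{corollary}

\begin{proof}
On $D_2$ we have $|w-1|+|\nabla\log w|\leq C\kappa$. For small $\kappa$, Theorem \ref{thm-mass} therefore gives $\|S\|(B_1)\leq(1+C\kappa)\omega_n$. The first variation of $M_w$ in the direction $X/w$, for a test vector field $X$, is
\[
\int\bigl(\operatorname{div}_SX+X\cdot(\nabla\log w)^\perp\bigr)\,d\|S\|=0.
\]
So $S$ has generalized mean curvature
\begin{equation}\label{eq-H}
H=(\nabla\log w)^\perp,
\end{equation}
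and $|H|\leq C\kappa$. Fix $\kappa\leq\gamma/20$ so small that Theorem \ref{thm-allard} applies. We obtain a plane $L$ and a map $v$, and it remains to replace $L$ by $\R^n$.

If $e=(e',e'')\in L$ is a unit vector, then $\frac\gamma2e+v(\frac\gamma2e)\in\supp S$, so $|e''|\leq2\kappa/\gamma+\frac1{10}\leq\frac15$. Hence the map $\Psi(p)=\Pi(p+v(p))$ on $L\cap B_\gamma$ satisfies $|\Psi(p)-\Psi(\tilde p)|\geq\frac45|p-\tilde p|$. It is thus a $C^{1,1/2}$ diffeomorphism onto its image, with controlled inverse, and $\Psi(L\cap B_{\gamma/2})\supseteq D_{\gamma/4}$. Since $\supp S\cap\cC_{\gamma/4}\subseteq B_\gamma$, this set is a graph over $D_{\gamma/4}$. Its slope is at most $(\frac15+\frac1{10})/\frac45<1$.
\end{proof}

\section{From the Mass Bound to $C^{1,\alpha}$ Regularity}\label{sec-reg}

Let $\kappa$ be as in Corollary \ref{cor-graph}, and put $\theta=\kappa^2/20$. Since $\Gamma$ is compact and $C^1$, we can choose $\rho=\rho_\Gamma>0$ so that:
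\begin{enumerate}
\item[(a)] $\dist(p-q,T_q\Gamma)\leq\theta|p-q|$ for all $p,q\in\Gamma$ with $|p-q|\leq2\rho/\theta$;
\item[(b)] in coordinates adapted to any $Q\in\Gamma$, the set $\Gamma\cap\{|\xi|<5\rho,\ |y|<5\rho\}$ is the graph of a $C^1$ map $\varphi$ on $\{|\xi|<5\rho\}$, with $\varphi(0)=0$ and $|D\varphi|\leq\theta$.
\end{enumerate}

Fix $Q$ and write $Z=Z_{2\rho}$. Let $x\in\supp T\cap\overline Z$. By Lemma \ref{lem-height}, a point of $\Gamma$ nearest to $x'$ lies within distance $t\leq2\rho$ of $x'$, and so belongs to the graph in (b). By (a), the same lemma applies with $\alpha=0$ and $K=\theta$. Therefore
\begin{equation}\label{eq-height}
|y-\varphi(\xi)|\leq2\dist(x',\Gamma)\leq6\theta t,\qquad|y|\leq\theta|\xi|+6\theta t<\rho.
\end{equation}
It follows that $T\res Z$ has no boundary in $B_{2\rho}^+\times\R^k$, and that $\Pi$ is proper on its support there. The Constancy Theorem \cite[4.1.7]{Fed} gives
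\begin{equation}\label{eq-N}
\Pi_\#(T\res Z)=N[B_{2\rho}^+]
\end{equation}
for an integer $N$. For $r\leq\rho$, \eqref{eq-height} shows that $T\res Z$ and $T\res G_r$ agree over $B_{r/2}^+$. Thus \eqref{eq-proj} is equivalent to $N=\pm1$.

\begin{proof}[Proof of Theorem \ref{thm-local}]
\emph{Step 1. The current is a graph.} Let $z_0=(\xi_0,t_0)\in\overline{B_\rho^+}$ with $t_0>0$. As $N\neq0$, there is a point $x_0=(z_0,y_0)\in\supp T\cap Z$. Put $\lambda=\kappa t_0$. The disk $D_{2\lambda}(z_0)$ lies in $B_{2\rho}^+$. By \eqref{eq-height}, the points of $\supp T\cap Z$ over this disk satisfy
\[
|y-y_0|\leq6\theta t+\theta|\xi-\xi_0|+6\theta t_0\leq20\theta t_0=\kappa\lambda.
\]
Let $S$ be the image of this part of $T\res Z$ under $x\mapsto(x-x_0)/\lambda$. This map turns the hyperbolic mass into $\kappa^nM_w$, with $w=(1+\kappa z^n)^{-n}$. So $S$ satisfies the hypotheses of Corollary \ref{cor-graph}.

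Put $\sigma=\gamma\kappa/4$. Scaling back, we find that the part of $\supp T\cap Z$ over $D_{\sigma t_0}(z_0)$ is the graph of a map $\bu$ with
\begin{equation}\label{eq-interior}
|D\bu|\leq1,\qquad t_0^{1/2}[D\bu]_{C^{1/2}(D_{\sigma t_0}(z_0))}\leq C(\fm,n).
\end{equation}
These maps agree where their domains overlap, because they describe the same set. Hence $\supp T\cap Z_\rho$ is a single graph over $B_\rho^+$. By \eqref{eq-N}, $T$ has multiplicity one on it.

\smallskip
\emph{Step 2. Interior estimates.} Put $g_{ij}=\delta_{ij}+\bu_i\cdot\bu_j$, where subscripts on $\bu$ denote derivatives in $z$. The map $\bu$ is a critical point of $\int t^{-n}\sqrt{\det(g_{ij})}\,dz$. A $C^1$ critical point of an analytic integrand satisfying the strict Legendre--Hadamard condition is analytic \cite[Chapter 6]{Mor}, so $\bu$ is analytic.

The Euclidean mean curvature vector of the graph is the normal part of $(0,g^{ij}\bu_{ij})$. By \eqref{eq-H}, it is also the normal part of $-n\,t^{-1}\partial_t$. Pairing both with the normal vectors $(-Du^s,\mathbf e_s)$, $s=1,\dots,k$, gives the system of \cite[Lemma 1.5]{JX1}:
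\begin{equation}\label{eq-pde}
g^{ij}\bu_{ij}-\frac nt\,\bu_t=0.
\end{equation}

We regard \eqref{eq-pde} as one linear scalar equation for each component. The affine map $\ell(z)=\varphi(\xi_0)+D\varphi(\xi_0)(\xi-\xi_0)$ solves the same linear equation, since it does not depend on $t$. After dilation by $t_0^{-1}$, \eqref{eq-interior} shows that the equation is uniformly elliptic on a disk of radius $\sigma$, with coefficients uniformly bounded in $C^{1/2}$. The interior Schauder estimate \cite[Theorem 6.2]{GT}, applied to $\bu-\ell$, yields
\begin{equation}\label{eq-schauder}
t_0\bigl|D\bu(z_0)-(D\varphi(\xi_0),0)\bigr|+t_0^2|D^2\bu(z_0)|\leq C\sup_{D_{\sigma t_0}(z_0)}|\bu-\ell|.
\end{equation}
By \eqref{eq-height}, at a point $x=(z,\bu(z))$ over this disk,
\begin{equation}\label{eq-u-l}
|\bu(z)-\ell(z)|\leq2\dist(x',\Gamma)+|\varphi(\xi)-\ell(z)|.
\end{equation}

\smallskip
\emph{Step 3. Estimates up to the boundary.} Since $\Gamma$ is $C^1$, for every $K>0$ condition \eqref{eq-flat} holds with $\alpha=0$ once $t$ is small, uniformly in $q$. By Lemma \ref{lem-height} and the uniform continuity of $D\varphi$, the right side of \eqref{eq-u-l} is $o(t_0)$, uniformly in $\xi_0$. Then \eqref{eq-height} and \eqref{eq-schauder} show that $\bu\to\varphi$ and $D\bu\to(D\varphi,0)$ uniformly as $t\to0$. This proves (1).

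Now let $\Gamma$ be $C^{1,\alpha}$ near $P$. There is $K$ such that the inequality in \eqref{eq-flat} holds for all $q\in\Gamma$ near $P$ and all $p\in\Gamma$. Indeed, this is Taylor's theorem when $p$ is close to $q$, and it holds for the remaining $p$ after enlarging $K$. So for $z_0$ near $\Pi(P)$, the right side of \eqref{eq-u-l} is at most $Ct_0^{1+\alpha}$. By \eqref{eq-schauder}, near $\Pi(P)$,
\begin{equation}\label{eq-final}
|D\bu(\xi,t)-(D\varphi(\xi),0)|\leq Ct^\alpha,\qquad|D^2\bu(\xi,t)|\leq Ct^{\alpha-1}.
\end{equation}
Take $z_1,z_2\in B_\rho^+$ near $\Pi(P)$ with heights $t_1\leq t_2$, and put $s=|z_1-z_2|$. If $s\leq t_1$, we integrate the second bound in \eqref{eq-final} along the segment between them. If $s>t_1$, then $t_2\leq2s$, and we use the first bound at both points together with the H\"older continuity of $D\varphi$. In either case $|D\bu(z_1)-D\bu(z_2)|\leq Cs^\alpha$. This proves (2).
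\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-global}]
Fix $Q\in\Gamma$. Since $T$ has finite Euclidean mass and no mass in $\{t\leq0\}$, the identity \eqref{eq-N} holds as an identity of currents in $\hat B=\{|\xi|<2\rho,\ |t|<2\rho\}$. We take boundaries in $\hat B$. By \eqref{eq-height}, the side $\{|y|=2\rho\}$ of $Z$ does not contribute. Using $\partial T=[\Gamma]$ and (b), we get
\[
N\,\partial[B_{2\rho}^+]=\Pi_\#\bigl([\Gamma]\res\{|\xi|<2\rho,\ |y|<2\rho\}\bigr)=\pm\partial[B_{2\rho}^+]\quad\text{in }\hat B.
\]
Hence $N=\pm1$, and Theorem \ref{thm-local} applies at every $Q\in\Gamma$.

Finally, let $x\in\supp T$ with $t<\rho$. By Lemma \ref{lem-height}, $x$ lies in the set $Z_\rho$ associated with a point of $\Gamma$ nearest to $x'$. So the graphs given by Theorem \ref{thm-local} cover $\supp T\cap\{t<\rho\}$. They are $C^{1,\alpha}$ up to $\Gamma$ by (2), and vertical along $\Gamma$ by (1).
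\end{proof}

\section{The Role of the Asymptotic Boundary}\label{sec-example}

We construct an area-minimizing current without boundary in $\Hm$ which is normal in the Euclidean metric and has a round sphere $\Gamma$ as its Euclidean boundary, but for which the conclusion of Theorem \ref{thm-global} fails. It is not asymptotic to $\Gamma$.

Let $D$ be the unit disk of a subspace $\R^n\subseteq\R^{\fm-1}$, and let $\Gamma=\partial D$. There are disks $E_i=D_{r_i}(c_i)\Subset D$ that cover almost all of $D$ and satisfy
\[
D_{100r_j}(c_j)\cap E_i=\emptyset\qquad\text{for }i<j.
\]
To find them, proceed in stages. At each stage, fill at least half of the measure of the open set not yet covered with finitely many disjoint disks, and keep the concentric disks that are $100$ times smaller. Each stage covers a fixed fraction of what remains.

Let $P_i\subseteq\R^n\times\R_+$ be the hemisphere over $E_i$, oriented so that $\partial[P_i]=\partial[E_i]$ in $\R^\fm$. The function $\log|x-c_j|$ is $1$-Lipschitz in the hyperbolic metric. Hence the $P_i$ are at mutual hyperbolic distance at least $\log100>4$, and $T=\sum_i[P_i]$ is locally rectifiable without boundary in $\Hm$. Its Euclidean mass is $c(n)\sum_i|E_i|<\infty$, and in $\R^\fm$
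\[
\partial T=\partial\sum_i[E_i]=[\Gamma].
\]

To see that $T$ is area-minimizing, we cut off a primitive of the volume form, in the spirit of the vanishing calibrations of \cite{Law}. All norms are now hyperbolic. The volume form of $P_i\cong\mathbb H^n$ is $d\beta_i$ with $|\beta_i|\leq1$; in half-space coordinates, take
\[
\beta_i=\pm(n-1)^{-1}t^{1-n}d\xi^1\wedge\dots\wedge d\xi^{n-1}.
\]
Let $\Pi_i$ be the nearest point projection onto $P_i$, and let $s_i$ be the distance to $P_i$. Choose a smooth function $\psi$ with $0\leq\psi'\leq1$ that equals $0$ near $0$ and $\pi/2$ on $[2,\infty)$. Put
\[
\Omega_i=d\bigl(\cos\psi(s_i)\,\Pi_i^*\beta_i\bigr)
=\cos\psi(s_i)\,\Pi_i^*d\beta_i-\psi'(s_i)\sin\psi(s_i)\,ds_i\wedge\Pi_i^*\beta_i.
\]
The two terms are orthogonal and $\Pi_i$ is $1$-Lipschitz, so $|\Omega_i|\leq1$. The supports of the $\Omega_i$ are disjoint and locally finite. Therefore $\sum_i\Omega_i$ is an exact form of comass at most one that restricts to the volume form on each $P_i$, and it calibrates $T$.

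Every component of $\supp T$ has positive Euclidean distance from $\Gamma$. Hence $T\res\{t<\rho\}$ is not a submanifold with boundary $\Gamma$ for any $\rho>0$.

\begin{thebibliography}{99}

\bibitem{All} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math., 95 (1972), 417--491.

\bibitem{And} M. Anderson, \emph{Complete minimal varieties in hyperbolic space}, Invent. Math., 69 (1982), 477--494.

\bibitem{CM} T. H. Colding, W. P. Minicozzi II, \emph{Minimal submanifolds confined in space}, arXiv:2605.15031.

\bibitem{Fed} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HL} R. Hardt, F.-H. Lin, \emph{Regularity at infinity for area-minimizing hypersurfaces in hyperbolic space}, Invent. Math., 88 (1987), 217--224.

\bibitem{JX1} X. Jiang, J. Xie, \emph{Asymptotics of high-codimensional area-minimizing currents in hyperbolic space}, arXiv:2601.04027.

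\bibitem{JX2} X. Jiang, J. Xie, \emph{Mass bounds for confined area-minimizing minimal surfaces}, arXiv:2609.01324.

\bibitem{Law} G. R. Lawlor, \emph{A sufficient criterion for a cone to be area-minimizing}, Mem. Amer. Math. Soc., 91 (1991), no. 446.

\bibitem{Lin} F.-H. Lin, \emph{Asymptotic behavior of area-minimizing currents in hyperbolic space}, Comm. Pure Appl. Math., 42 (1989), 229--242.

\bibitem{Mor} C. B. Morrey, Jr., \emph{Multiple Integrals in the Calculus of Variations}, Springer, 1966.

\bibitem{Sim} L. Simon, \emph{Lectures on Geometric Measure Theory}, Proc. Centre Math. Anal. Austral. Nat. Univ., vol. 3, 1983.

\end{thebibliography}
\end{document}
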